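\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{concludingremark}{Concluding remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\DD}{\mathsf{D}}

\begin{document}
\title[Derived equivalences of $\D$-modules]{Derived equivalences of $\D$-modules on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

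\begin{abstract}
Orlov conjectured that a smooth complex variety is determined by its derived category of coherent $\D$-modules. We show that this category determines neither the birational type nor the fundamental group of a smooth projective variety, even when the canonical bundle is trivial. We also prove the conjecture for projective varieties of positive geometric genus that are not foliated by \'etale quotients of abelian varieties. This includes all simply connected Calabi--Yau varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected variety over $\C$. Recall that its sheaf of differential operators $\D_X$ is generated by functions and vector fields, and is a filtered quantization of the cotangent bundle $T^*X$. We denote by $D^b(\D_X)$ the bounded derived category of coherent $\D_X$-modules. All equivalences below are exact and $\C$-linear.

The derived category of coherent sheaves does not determine a variety, as Mukai's equivalence between dual abelian varieties shows. For $\D$-modules this example disappears: Arinkin proved that two abelian varieties with equivalent derived categories of $\D$-modules are isomorphic, see Favero's paper \cite{F}. In the affine setting, Tikaradze \cite{T1} showed that varieties with Morita equivalent rings of differential operators have isomorphic cotangent bundles. Both papers record the following conjecture.

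\begin{conjecture}[Orlov]
If $X,Y$ are smooth varieties and $D^b(\D_X)\cong D^b(\D_Y)$, then $X\cong Y$.
\end{conjecture}

For uniruled varieties the statement should not be taken literally. The Radon transform is a derived equivalence between $\D$-modules on a projective space and on its dual \cite{M}, and it can be applied fiberwise to a projective bundle. However, dual projective bundles are birational. So this says nothing about the conjecture up to birational equivalence, or about varieties that are not uniruled. Our main result disproves both of these versions.

\begin{theorem}\label{main}
There exist smooth projective varieties $X,Y$ with $D^b(\D_X)\cong D^b(\D_Y)$ of each of the following kinds.
\begin{enumerate}
\item $X,Y$ are fivefolds with trivial canonical bundles, and $\pi_1(X)\not\cong\pi_1(Y)$.
\item $X,Y$ are threefolds without rational curves, and are not birational.
\end{enumerate}
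Moreover, for every $m$ there are $m+1$ smooth projective varieties with trivial canonical bundles, pairwise non-isomorphic fundamental groups, and equivalent derived categories of $\D$-modules.
\end{theorem}

These examples are smooth fibrations in abelian varieties, and their geometric genus $p_g=\dim H^0(\omega)$ is positive. Our second result shows that when $p_g>0$, every counterexample has nearly this shape.

\begin{theorem}\label{reconstruction}
Let $X,Y$ be smooth projective varieties with $D^b(\D_X)\cong D^b(\D_Y)$, and let $p_g(X)>0$. Then either $X\cong Y$, or $X$ carries a regular holomorphic foliation of some rank $e>0$ all of whose leaves are finite \'etale quotients of abelian varieties. In the latter case $\pi_1(X)$ has a normal subgroup isomorphic to $\mathbb{Z}^{2e}$.
\end{theorem}

In particular, a smooth projective variety with $p_g>0$ and finite fundamental group is determined among smooth projective varieties by $D^b(\D_X)$. This applies to K3 surfaces, and to simply connected Calabi--Yau and hyperk\"ahler varieties of any dimension.

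Theorem \ref{main} has two ingredients. One is the Fourier transform of Laumon \cite{L} and Rothstein \cite{R}. The other is the observation of Addington, Antieau, Frei and Honigs \cite{AAFH} that $\Pic^0$ and $\Pic^{g-1}$ of a genus $g$ curve over any field have equivalent derived categories of coherent sheaves. We prove an equivariant analogue of their result for $\D$-modules.

To prove Theorem \ref{reconstruction}, we reduce an invertible bimodule modulo $p\gg0$ and study its support over the centers. For algebras this method was used in \cite{BK}, \cite{T1}, \cite{T2}, and there the support is the graph of an isomorphism. In our setting it is a proper correspondence between $T^*X$ and $T^*Y$ whose fibers may have positive dimension. These fibers give rise to the foliation.

\section{Torsors over abelian varieties}

Let $\DD(X)$ be the dg derived category of quasi-coherent $\D_X$-modules. Recall that it is compactly generated, that its compact objects form $D^b(\D_X)$, and that $\DD(X\times Y)=\DD(X)\otimes\DD(Y)$. It satisfies \'etale descent, and functors $\DD(Y)\to\DD(X)$ commuting with direct sums are given by kernels on $X\times Y$. See \cite[Section 5]{DG}.

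Let a finite group $G$ act on an abelian variety $J$ by group automorphisms. For $\lambda\in\NS(J)^G$, let $P^\lambda=\Pic^\lambda(J)$ be the corresponding component of the Picard scheme. It is a torsor over the dual abelian variety $P^0$, and $G$ acts on it.

\begin{prop}\label{twist}
Let $S$ be a smooth projective variety with a free action of $G$. Then $\DD((P^\lambda\times S)/G)\cong\DD((P^0\times S)/G)$ for all $\lambda\in\NS(J)^G$.
\end{prop}

\begin{proof}
Let $\mathcal{P}^\lambda$ be the universal line bundle on $P^\lambda\times J$, trivialized along $P^\lambda\times\{0\}$. It is unique up to a unique isomorphism, hence $G$-equivariant. Let $J^\natural_\lambda\to J$ be the scheme of pairs $(b,\nabla)$, where $\nabla$ is a flat connection on $\mathcal{P}^\lambda|_{P^\lambda\times\{b\}}$. Thus $J^\natural_0$ is the moduli space of flat line bundles on $P^0$. The pullback of $\mathcal{P}^\lambda$ to $P^\lambda\times J^\natural_\lambda$ has a tautological $G$-invariant flat connection along $P^\lambda$. So it is the kernel of a $G$-equivariant functor
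\[
F_\lambda:D_{qc}(\cO_{J^\natural_\lambda})\to\DD(P^\lambda).
\]

A line bundle $L\in P^\lambda$ gives an isomorphism $t_L:P^0\to P^\lambda$, and
\[
(t_L\times 1)^*\mathcal{P}^\lambda\cong\mathcal{P}^0\otimes\pr_J^*L.
\]
The factor $\pr_J^*L$ does not affect connections along $P^0$, so $t_L$ identifies $J^\natural_\lambda$ with $J^\natural_0$. Under these identifications $F_\lambda(E)=F_0(E\otimes L)$. The functor $F_0$ is an equivalence by \cite{L}, \cite{R}, hence so is $F_\lambda$.

Changing $L$ changes $t_L$ by a translation. A translation preserves the monodromy of a flat line bundle, hence its isomorphism class. Therefore the identification $J^\natural_\lambda\cong J^\natural_0$ does not depend on $L$, and so it is $G$-equivariant. We obtain a $G$-equivariant equivalence $F_\lambda F_0^{-1}:\DD(P^0)\to\DD(P^\lambda)$. It remains to tensor it with $\DD(S)$ and pass to $G$-equivariant objects.
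\end{proof}

We need an example in which $G$ has no fixed point on $P^\lambda$. Let $C$ be the genus $2$ curve $y^2=x^5-x$, and let $G$ be the quaternion group of order $8$ generated by
\[
\alpha(x,y)=(-x,iy),\qquad \beta(x,y)=(1/x,\,iy/x^3).
\]
Here $\alpha^2=\beta^2=(\alpha\beta)^2$ is the hyperelliptic involution. Let $J$ be the Jacobian of $C$ and $\lambda$ the class of the theta divisor. There are canonical isomorphisms $P^0\cong\Pic^0(C)$ and $P^\lambda\cong\Pic^1(C)$. Under the second one, $L\in\Pic^1(C)$ corresponds to the divisor $\{L'\in J: H^0(L\otimes L')\ne0\}$, see \cite[Section 2.2]{AAFH}.

\begin{lemma}\label{fixed}
The group $G$ has no fixed point on $\Pic^1(C)$. It acts trivially on $\Lambda^2H^0(C,\omega_C)$.
\end{lemma}

\begin{proof}
A point fixed by the hyperelliptic involution is a theta characteristic. The odd theta characteristics correspond to the six branch points $0,\infty,\pm1,\pm i$, and the even ones to partitions of these points into two triples. The $G$-orbits on the branch points are $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$, so no odd characteristic is fixed. Each of $\alpha,\beta$ fixes a branch point. Hence both triples of an invariant partition would be unions of orbits, which is impossible.

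In the basis $dx/y,\ x\,dx/y$, the elements $\alpha,\beta$ act by
$\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$. Both have determinant $1$.
\end{proof}

\begin{lemma}\label{nosection}
There is a smooth projective curve $S$ with a free $G$-action such that $S/G$ has genus $3$ and there is no equivariant morphism $S\to\Pic^1(C)$.
\end{lemma}

\begin{proof}
Take a family of connected \'etale $G$-covers $S\to\Gamma$ of genus $3$ curves, over a smooth base that is \'etale over the moduli stack of curves. Suppose that every member has an equivariant map $u:S\to P=\Pic^1(C)$. The relative scheme of such maps has countably many components, so one of them dominates the base. After an \'etale base change, $u$ therefore exists in the whole family.

Fix a member, and let $E$ be the rank $2$ bundle on $\Gamma$ to which $u^*T_P$ descends. By Lemma \ref{fixed} the map $u$ is not constant, so $du$ embeds $T_\Gamma$ in $E$. Since $u$ extends along every first order deformation of $\Gamma$, the map $H^1(T_\Gamma)\to H^1(E)$ is zero. Hence $h^0(E/T_\Gamma)\ge h^1(T_\Gamma)=6$.

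On the other hand, $E$ becomes trivial on $S$. So $E/T_\Gamma$ has degree $4$, and its quotient by torsion is a line bundle of nonnegative degree. This gives $h^0(E/T_\Gamma)\le5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
X=(\Pic^0(C)\times S)/G,\qquad Y=(\Pic^1(C)\times S)/G.
\]
Passing to compact objects in Proposition \ref{twist}, we get $D^b(\D_X)\cong D^b(\D_Y)$.

For (1), let $S$ be Beauville's smooth intersection of four quadrics in $\mathbb{P}^7$ with a free action of $G$ \cite{B}. It is simply connected, and $S/G$ has trivial canonical bundle. By Lemma \ref{fixed}, so do $X$ and $Y$. The group $\pi_1(X)=\mathbb{Z}^4\rtimes G$ has a subgroup of order $8$. The group $\pi_1(Y)$ consists of all lifts of elements of $G$ to affine transformations of the universal cover $\C^2$ of $\Pic^1(C)$. A finite subgroup of it embeds in $G$ and fixes a point of $\C^2$. So by Lemma \ref{fixed} the largest order $c$ of such a subgroup is less than $8$, and $\pi_1(X)\not\cong\pi_1(Y)$.

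The varieties $X^a\times Y^{m-a}$, $0\le a\le m$, also have equivalent categories. The largest orders of finite subgroups in their fundamental groups are the distinct numbers $8^ac^{m-a}$. This proves the last assertion.

For (2), let $S$ be as in Lemma \ref{nosection}. Then $X$ and $Y$ contain no rational curves, so a birational map between them is an isomorphism. It preserves the fibrations over $S/G$, because an abelian surface has no nonconstant map to a curve of genus $3$. But $X\to S/G$ has a section, while $Y\to S/G$ has none by the choice of $S$.
\end{proof}

\section{Kernels and their reduction modulo $p\gg0$}

In this section $X,Y$ are smooth complex projective varieties with $D^b(\D_X)\cong D^b(\D_Y)$. By a kernel on $X\times Y$ we mean a complex of quasi-coherent $\D_X\boxtimes\D_Y^{op}$-modules. The composition $K\circ K'$ of kernels on $X\times Y$ and $Y\times Z$ is the derived direct image of $K\otimes^L_{\D_Y}K'$ along $Y$. The unit for composition is the bimodule $\D_X$.

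By uniqueness of dg enhancements \cite{CNS}, we have $\DD(X)\cong\DD(Y)$. So we may fix kernels $K,K'$ with
\[
K\circ K'\cong\D_X,\qquad K'\circ K\cong\D_Y.
\]
The self-extensions of the bimodule $\D_X$ are $H^*(X,\C)$. Hence $X$ and $Y$ have the same dimension, which we denote by $n$.

Call a kernel \emph{finite} if the direct sum of its cohomology sheaves is coherent both over $\cO_X\boxtimes\D_Y^{op}$ and over $\D_X\boxtimes\cO_Y$.

\begin{lemma}\label{finite}
The kernels $K$ and $K'$ are finite.
\end{lemma}

\begin{proof}
Composition with $K$ is an equivalence on right modules, so it preserves compact objects. Thus $R\pr_{Y*}(L\otimes K)=(L\otimes\D_X)\circ K$ is bounded and coherent for every line bundle $L$ on $X$. The structure sheaf of the diagonal of $X$ lies in the thick subcategory generated by line bundles $L_1\boxtimes L_2$. Hence $K$, as a complex of $\cO_X\boxtimes\D_Y^{op}$-modules, lies in the thick subcategory generated by the bounded coherent complexes $L_1\boxtimes R\pr_{Y*}(L_2\otimes K)$. The other cases are symmetric.
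\end{proof}

Filter $\cO_X\boxtimes\D_Y^{op}$ by the order of differential operators on $Y$, and choose good filtrations on the sheaves $H^i(K)$. Let
\[
\Sigma\subset X\times T^*Y
\]
be the support of $\bigoplus_i\gr H^i(K)$. The next proof is a decomposition of the diagonal argument in the style of Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{dominant}
We have $p_g(X)=p_g(Y)$. If this number is positive, then some irreducible component of $\Sigma$ dominates both $X$ and $T^*Y$.
\end{lemma}

\begin{proof}
Induction $E\mapsto E\otimes_{\cO_Y}\D_Y$ identifies $K_0(X\times Y)$ with the Grothendieck group of coherent $\cO_X\boxtimes\D_Y^{op}$-modules. Indeed, it is surjective by the Spencer resolution, and $\gr$ gives a left inverse with values in $K_0(X\times T^*Y)=K_0(X\times Y)$. Let $\kappa(K)\in K_0(X\times Y)$ be the class of $K$. Since
\[
(E\otimes_{\cO_Y}\D_Y)\otimes^L_{\D_Y}K'=E\otimes^L_{\cO_Y}K',
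\]
the class $\kappa(K\circ K')$ is the usual convolution of $\kappa(K)$ and $\kappa(K')$. Also $\kappa(\D_X)=[\cO_\Delta]$. Therefore the Mukai vector $v=\mathrm{ch}(\kappa(K))\sqrt{\mathrm{td}_{X\times Y}}$ induces an isomorphism $H^*(X,\C)\to H^*(Y,\C)$. It preserves the difference of the two Hodge indices \cite[Proposition 5.39]{Hu}, so it maps $H^{n,0}(X)$ isomorphically onto $H^{n,0}(Y)$.

Suppose that no component dominates both factors. Then $\Sigma$ is disjoint from $X_0\times U$ for some dense open subsets $X_0\subset X$ and $U\subset T^*Y$. Choose a dense open $Y_0\subset Y$ and a section $Y_0\to U$. Restricting along it, we see that $\kappa(K)$ vanishes on $X_0\times Y_0$. So the $n$-dimensional part of $v$ is a combination of subvarieties, each of which fails to dominate $X$ or $Y$. In the first case a holomorphic $n$-form on $X$ pulls back to zero. In the second case its pushforward is a holomorphic form on $Y$ that vanishes on an open set. Thus $v$ kills $H^{n,0}(X)$, and $p_g(X)=0$.
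\end{proof}

Over an arbitrary base ring, $\D_X$ stands for the sheaf of crystalline differential operators, that is, the enveloping algebra of the tangent Lie algebroid. Composition of kernels is defined as before and commutes with derived base change.

\begin{lemma}\label{spread}
There is a finitely generated subring $R\subset\C$ over which $X,Y$ have smooth projective models, and $K,K'$ have finite and mutually inverse models $K_R,K'_R$. We may assume that the filtrations are defined over $R$, and that the sheaves $\gr H^i(K_R)$ are flat over $R$.
\end{lemma}

\begin{proof}
We enlarge $R$ finitely many times, keeping it regular. The kernels $K,K'$ are compact, so they have bounded coherent models. On each member of a finite affine cover, choose finitely many generators $u_j$ of $H^i(K_R)$ that generate $H^i(K)$ over $\cO_X\boxtimes\D_Y^{op}$. After inverting an element of $R$, the derivatives of the $u_j$ along $X$ lie in their $\cO_X\boxtimes\D_Y^{op}$-span. This span is then all of $H^i(K_R)$. By symmetry we may assume that $K_R,K'_R$ are finite.

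Since $Y$ is proper, $K_R\circ K'_R$ is then bounded and coherent. The bimodule $\D_X$ is compact, so the isomorphism $\D_X\to K\circ K'$ comes from a morphism over a suitable $R$. Its cone is bounded, coherent and zero over $\C$, so it vanishes after inverting an element of $R$. The same applies to $K'\circ K$. The last assertion follows from generic flatness.
\end{proof}

Now take any homomorphism $R\to\kk=\overline{\mathbb{F}}_p$. Then $K_\kk,K'_\kk$ are finite and mutually inverse, and $\Sigma_\kk$ is the support of $\bigoplus_i\gr H^i(K_\kk)$. Recall that $\D_{X_\kk}$ is an Azumaya algebra on the Frobenius twist of $T^*X_\kk$ \cite[Section 2]{BMR}. Its center is generated by $p$-th powers of functions and by the operators $\iota(\partial)=\partial^p-\partial^{[p]}$, where $\partial$ is a vector field. The Frobenius twist of a $\kk$-variety is the same scheme with the $\kk$-structure changed by an automorphism of $\kk$, so we omit the twists. Put
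\[
M=T^*X_\kk,\qquad N=T^*Y_\kk,
\]
and let $W\subset M\times N$ be the support of $K_\kk$, with its reduced structure. For $\eta\in N$, let $W_\eta\subset M$ be the fiber of $W$ and let $\overline{W}_\eta\subset X_\kk$ be its projection. Parts (2) and (3) below adapt standard facts about Fourier--Mukai kernels \cite[Chapter 6]{Hu}.

\begin{prop}\label{support}
\begin{enumerate}
\item The maps $W\to X_\kk\times N$ and $W\to M\times Y_\kk$ are finite. In particular, $W$ is proper over $M$ and over $N$.
\item All fibers of $W\to M$ and $W\to N$ are nonempty and connected.
\item If the general $W_\eta$ is a point, then $W$ contains the graph of a birational map $N\dashrightarrow M$.
\item For general $\eta$, the fiber $\Sigma_{\kk,\eta}$ is connected and has dimension $\dim W_\eta$. If a closed subset of $X_\kk\times X_\kk\times Y_\kk$ contains $\overline W_\eta\times\overline W_\eta\times\{\pr(\eta)\}$ for general $\eta$, then it contains $\Sigma_{\kk,\eta}\times\Sigma_{\kk,\eta}\times\{\pr(\eta)\}$ for general $\eta$.
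\end{enumerate}
\end{prop}

\begin{proof}
Part (1) restates that $K_\kk$ is finite.

Let $V_\eta$ be the simple module supported at a closed point $\eta\in N$, and put $P_\eta=K_\kk\circ V_\eta$. By Nakayama's lemma the support of $P_\eta$ is $W_\eta$. Since $P_\eta$ has endomorphism ring $\kk$, its support is nonempty and connected. Using right modules for the other projection, we get (2).

Suppose that $W_\eta=\{\xi\}$. As $P_\eta$ also has no negative self-extensions, it is a shift of the simple module at $\xi$ \cite[Lemma 4.5]{Hu}. Complete at $(\xi,\eta)$ and split both Azumaya algebras. Then $K_\kk$ becomes a complex of $\widehat\cO_\xi\widehat\otimes\widehat\cO_\eta$-modules with cohomology finite over $\widehat\cO_\eta$, whose derived fiber at $\eta$ is one-dimensional. So up to a shift it is the module $\widehat\cO_\eta$, on which $\widehat\cO_\xi$ acts through a homomorphism $u:\widehat\cO_\xi\to\widehat\cO_\eta$. On modules of finite length supported at $\eta$, our equivalence is restriction of scalars along $u$. It is bijective on $\Ext^1(\kk,\kk)$, so $u$ is an isomorphism. Thus $W$ is \'etale over both factors at $(\xi,\eta)$. Together with (2) this gives (3).

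The Rees algebra $\bigoplus_jF_j\D_{Y_\kk}t^j$ is finite over the central subalgebra generated by $t$, the $p$-th powers of functions and the elements $t^p\iota(\partial)$. The spectrum of this subalgebra is $\mathbb{A}^1\times N$. So the Rees module of $\bigoplus_iH^i(K_\kk)$ is a coherent sheaf on $X_\kk\times\mathbb{A}^1\times N$ without $t$-torsion. The fiber of its support over $(t,\eta)$ is $\overline W_{t^{-p}\eta}$ for $t\ne0$, and is $\Sigma_{\kk,\eta}$ for $t=0$. Restrict the reduced support to the local ring of the divisor $\{0\}\times N$. We get a flat projective family over a discrete valuation ring, which specializes the generic $\overline W_\eta$ to the generic $\Sigma_{\kk,\eta}$. Such a specialization preserves dimension and geometric connectedness. The fiber square of the family is also flat, and scaling $\eta$ does not change $\pr(\eta)$. This proves (4).
\end{proof}

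\section{Proper correspondences between cotangent bundles}

Let us say that $T_X$ is \emph{numerically flat along} a closed subset $Z\subset X$ if $f^*T_X$ and $f^*\Omega_X$ are nef for every morphism $f$ from a smooth projective curve to $Z$. Equivalently, all the bundles $f^*T_X$ are semistable of degree $0$. Such a subset contains no rational curve, since the tangent bundle of $\mathbb{P}^1$ has positive degree.

In this section $X,Y$ are smooth projective $n$-dimensional varieties over $\kk=\overline{\mathbb{F}}_p$ with $p_g(X),p_g(Y)>0$. We put $M=T^*X$ and $N=T^*Y$, and we fix a closed subset $W\subset M\times N$ with properties (1) and (2) of Proposition \ref{support}.

\begin{lemma}\label{flat}
Let $Z\subset X\times Y$ and $V\subset M\times N$ be closed subsets. Suppose that $V$ maps finitely onto $Z\times_XM$, and also finitely onto $Z\times_YN$. Then $T_X$ is numerically flat along the fiber $Z_y$ for every $y\in Y$.
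\end{lemma}

\begin{proof}
Let $f:C\to Z_y$ be a map from a smooth projective curve, and let $E$ be the total space of $f^*\Omega_X$. Then $V_C=V\times_ZC$ is finite and surjective over both $E$ and $C\times T^*_yY$. So the map $q:V_C\to T_y^*Y$ is proper, with fibers of dimension at most $1$.

A component of $V_C$ dominating $E$ has dimension $n+1$. It is therefore covered by complete curves contained in fibers of $q$. Hence $E$ is covered by complete curves. If $L$ is a quotient line bundle of $f^*\Omega_X$, one of these curves gives a nonzero section of $L$ on a finite cover of $C$. So $\deg L\ge0$.

Suppose that $L\subset f^*\Omega_X$ is a line subbundle of positive degree. Its total space has only constant regular functions. The same then holds for any irreducible variety finite and surjective over it, as one sees from minimal polynomials. So $q$ contracts a surface in the preimage of $L$, which is impossible. Since $f$ was arbitrary, the lemma follows.
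\end{proof}

\begin{prop}\label{birational}
If $W$ contains the graph of a birational map $\psi:N\dashrightarrow M$, then $\psi$ lies over an isomorphism $\varphi:Y\to X$.
\end{prop}

\begin{proof}
Compactify $N$ to a $\mathbb{P}^n$-bundle $\widehat N\to Y$. The map $\sigma=\pr\circ\psi:\widehat N\dashrightarrow X$ is dominant and separable. A general line $\ell$ in a general fiber of $\widehat N$ avoids the indeterminacy locus of $\sigma$ and meets its smooth locus. Also, $\sigma(\ell)$ is not contained in the zero set of a fixed nonzero $n$-form. Since $T_{\widehat N}|_\ell$ is globally generated, $\sigma^*T_X|_\ell$ is generically generated by its sections, hence nef.

If $\sigma(\ell)$ were a curve, the pullback of $T_X$ to its normalization would be nef and would contain $\cO(2)$. So it would have positive degree, contrary to the choice of $\ell$. Thus $\sigma$ factors through a rational map $\varphi:Y\dashrightarrow X$. By symmetry $\varphi$ is birational.

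Let $Z$ and $V$ be the closures of the graphs of $\varphi$ and $\psi$. The maps from $V$ to $Z\times_XM$ and $Z\times_YN$ are finite, and all three varieties are irreducible of dimension $2n$. So Lemma \ref{flat} applies, and the fibers of $Z\to Y$ contain no rational curves. By Abhyankar's theorem \cite[VI.1]{Ko}, $\varphi$ is a morphism. By symmetry so is its inverse.
\end{proof}

For the general case we use the following result of Campana \cite{C}, proved in any characteristic in \cite[Theorem IV.4.16]{Ko}.

\begin{theorem}\label{quotient}
Let $V$ be a normal projective variety over an algebraically closed field. Let $U\to V$ and $U\to H$ be morphisms of projective schemes, the second with connected fibers. Call two points of $V$ equivalent if they are joined by a chain of images of fibers of $U\to H$. Then there are a dense open $V^\circ\subset V$ and a proper morphism $V^\circ\to T$ whose fibers are equivalence classes. Points of the same fiber are joined by chains of bounded length.
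\end{theorem}

\begin{prop}\label{relation}
There are a closed subset $Z^+\subset X\times X$ and a dense open subset $X^+\subset X$ with the following properties.
\begin{enumerate}
\item For every $x\in X$, the bundle $T_X$ is numerically flat along $Z^+_x$.
\item If $x\in X^+$ and $x'\in Z^+_x$, then $x'\in X^+$ and $Z^+_{x'}=Z^+_x$.
\item $\overline W_\eta\times\overline W_\eta\subset Z^+$ for general $\eta\in N$.
\end{enumerate}
\end{prop}

\begin{proof}
Call two points of $M$ equivalent if they are joined by a chain of sets $W_\eta$. Let $\widehat W$ be the closure of $W$ in $\widehat M\times\widehat N$. As $W$ is proper over both factors, it is the full preimage in $\widehat W$ of $M$, and also of $N$. Apply Theorem \ref{quotient} to $\widehat W\to\widehat M$ and the Stein factorization of $\widehat W\to\widehat N$. We get a dense open $M^\circ\subset M$ and a proper morphism $\pi:M^\circ\to T$ whose fibers are equivalence classes. Passing to the Stein factorization and shrinking $T$, we may assume that $\pi$ is flat. Since $M$ is normal, we may also assume that its fibers are irreducible. They are finite over $X$, hence projective.

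Let $V$ be the closure of $M^\circ\times_TM^\circ$ in $M\times M$, and let $Z^+$ be the closure of its image in $X\times X$. The pairs joined by a chain of a given length form a closed set that is proper over both factors. Hence $V$ consists of pairs of equivalent points and is proper over both factors. So the affine morphism
\begin{equation}\label{onto}
V\to Z^+\times_XM,\qquad(\xi,\xi')\mapsto(\xi,\pr(\xi'))
\end{equation}
is finite. We claim that it is surjective.

Let $s:C\to M$ be a nonconstant map from a smooth projective curve into a fiber $B$ of $\pi$. Put $f=\pr\circ s$ and view $s$ as a section of $f^*\Omega_X$. Let $T_0\subset T$ be an affine neighborhood of $\pi(B)$. The sections that map $C$ into $\pi^{-1}(T_0)$ form an open subset of $H^0(C,f^*\Omega_X)$ containing $s$. Each of them maps $C$ into a fiber of $\pi$, because $T_0$ is affine.

Suppose that a nonzero section $s'$ of $f^*\Omega_X$ vanishes at some point. Then for general $t\in\kk$ the section $s+ts'$ maps $C$ into a fiber of $\pi$, and that fiber must be $B$. So $B$ meets some cotangent space in an infinite set, which is impossible. The same applies to every finite cover of $C$. A line subbundle of positive degree acquires a nonzero section with a zero after enough Frobenius pullbacks. We conclude that $f^*T_X$ is nef.

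Now take distinct points $\xi,\xi'$ of a fiber $B$, lying over $x,x'\in X$, such that a fixed nonzero $n$-form does not vanish at $x$. Choose $s$ passing through $\xi$ and $\xi'$. Then $\deg f^*T_X\le0$. Since $f^*T_X$ is nef, all its Frobenius pullbacks are semistable of degree $0$. They are defined over one finite field, so two of them are isomorphic. By Lange and Stuhler \cite{LS}, $f^*T_X$ becomes trivial on a finite cover of $C$. Replace $C$ by this cover. Evaluation then identifies $H^0(C,f^*\Omega_X)$ with $T^*_xX$, and a general section maps $C$ into a fiber of $\pi$. So the image of \eqref{onto} contains $(\zeta,x')$ for general $\zeta\in T_x^*X$. This is trivially true for $\xi=\xi'$ as well. The pairs $(x,x')$ considered here are dense in $Z^+$ because $\pi$ is flat, and the claim follows.

Since $V$ is symmetric, Lemma \ref{flat} now gives (1). Put $X^+=\pr(M^\circ)$. If $x$ lies in the projection of a fiber $B$ of $\pi$, then the surjectivity of \eqref{onto} gives $Z^+_x=\pr(B)$. This proves (2).

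Finally, the set of $\eta$ with $W_\eta\subset M^\circ$ is open because $W\to N$ is proper. It is nonempty, since $W\to M$ is onto and $M^\circ$ is a union of equivalence classes. For such $\eta$ the set $W_\eta$ lies in one fiber of $\pi$, which gives (3).
\end{proof}

\section{Foliations by quotients of abelian varieties}

We return to characteristic $0$. A vector bundle is called numerically flat if it and its dual are nef. Recall from \cite[Section 1]{DPS} that on a connected projective manifold such a bundle has vanishing real Chern classes, and its nonzero sections vanish nowhere. By Yau's theorem, a projective manifold with numerically flat tangent bundle is therefore a finite \'etale quotient of an abelian variety.

\begin{prop}\label{foliation}
Let $X$ be a smooth complex projective variety of dimension $n$. Let $g:X^\circ\to S^\circ$ be a smooth proper morphism defined on a dense open subset, with connected fibers of dimension $e>0$. Let $Z\subset X\times X$ be the closure of $X^\circ\times_{S^\circ}X^\circ$. Suppose that $T_X$ is numerically flat along $Z_x$ for every $x\in X$.

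Then the foliation defined by $g$ extends to a regular foliation of $X$ whose leaves are finite \'etale quotients of abelian varieties. Moreover, $\pi_1(X)$ has a normal subgroup isomorphic to $\mathbb{Z}^{2e}$.
\end{prop}

\begin{proof}
A fiber $F$ of $g$ has trivial normal bundle, and $T_X|_F$ is numerically flat. So $T_F$ is numerically flat, and $F$ is an \'etale quotient of an abelian variety.

Fix $x\in X$. Choose a smooth pointed curve $(\Delta,0)$ with a map to $X$ that sends $0$ to $x$ and the other points into $X^\circ$. Pull back the family $g$ to $\Delta\setminus\{0\}$, and let $\mathcal{F}\subset X\times\Delta$ be its closure. The special fiber $\mathcal{F}_0$ has dimension $e$, contains $x$ and lies in $Z_x$. No fiber of $\mathcal{F}$ contains a rational curve. So any rational map over $\Delta$ from a regular scheme to $\mathcal{F}$ is a morphism \cite[VI.1]{Ko}.

After a finite base change, the generic fiber of $\mathcal{F}$ has a finite \'etale cover by an abelian variety with semi-abelian reduction at $0$. Suppose that the reduction is not good. By K\"unnemann \cite[Theorem 3.5]{Ku}, over a finite extension of the completed local ring this abelian variety has a regular projective model whose special components are all uniruled. The special fiber of this model surjects onto $\mathcal{F}_0$. Then $\mathcal{F}_0$ has a uniruled component, which is impossible.

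So, after shrinking $\Delta$, we have an abelian scheme over $\Delta$ mapping onto $\mathcal{F}$. Write $f_t:A_t\to X$ for the maps from its fibers. For $t\ne0$ the map $f_t$ is \'etale onto a fiber of $g$. The map $f_0$ is generically finite onto $\mathcal{F}_0$. Since $T_{A_0}$ is trivial and nonzero sections of $f_0^*T_X$ vanish nowhere, $f_0$ is an immersion. Its normal bundle $\mathcal{N}$ is numerically flat of rank $n-e$. Hence $h^0(\mathcal{N})\le n-e$, and equality forces $\mathcal{N}$ to be trivial.

Embed $A_0$ in a complex manifold $U$ with a local biholomorphism $U\to X$ extending $f_0$. For small $t$, the maps $f_t$ lift to embeddings $A_t\subset U$. For $t\neq0$, the submanifold $A_t$ is a compact connected component of a fiber of a submersion to $S^\circ$, so it moves in a family of dimension $n-e$. Thus the Douady space of $U$ has dimension at least $n-e$ at $[A_0]$. Its tangent space there is $H^0(\mathcal{N})$. Therefore it is smooth of dimension $n-e$ at this point, $\mathcal{N}$ is trivial, and the deformations of $A_0$ fiber a neighborhood of $A_0$ in $U$. This fibration agrees with the foliation defined by $g$ on an open set, hence wherever both are defined. So the foliation is regular near $x$, and the leaf through $x$ is finitely covered by $A_0$ and has finite holonomy.

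By Reeb stability, $X$ is a fiber bundle in the orbifold sense over the orbifold of leaves, with fiber a general leaf $F$. Let $\mathcal{B}$ be the classifying space of this orbifold \cite{Ha}. We have an exact sequence
\[
\pi_2(\mathcal{B})\to\pi_1(F)\to\pi_1(X)\to\pi_1(\mathcal{B}),
\]
and the image of the first map is central. Let $\gamma$ be in this image. The corresponding bundle over the $2$-sphere defines the Wang derivation $\theta$ of $H^*(F,\mathbb{Q})$, of degree $-1$, with $\theta(a)=\langle a,\gamma\rangle$ for $a\in H^1$. It kills the restriction $h$ of an ample class of $X$. Following Blanchard \cite{Bl}, we get $0=\theta(ah^e)=\langle a,\gamma\rangle h^e$. So $\gamma$ vanishes in $H_1(F,\mathbb{Q})$.

The group $\pi_1(F)$ is torsion free and has a characteristic subgroup $\Lambda\cong\mathbb{Z}^{2e}$ of finite index. The transfer to $\Lambda$ sends a central element to a positive power of it. Hence $\gamma=1$. Thus $\pi_1(F)$ embeds in $\pi_1(X)$ as a normal subgroup, and so does $\Lambda$.
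\end{proof}

\section{Proof of the reconstruction theorem}

The degree of $W$ need not be bounded independently of $p$, so Proposition \ref{relation} cannot be lifted to characteristic $0$ directly. We use instead the set $\Sigma$, which does not depend on $p$.

\begin{proof}[Proof of Theorem \ref{reconstruction}]
Let $K,\Sigma,R$ be as in Section 3. We enlarge $R$ whenever needed, so that the varieties constructed below are defined and flat over $R$, and the integral ones have geometrically integral fibers. By Lemma \ref{dominant} and semicontinuity, $p_g(X_\kk)$ and $p_g(Y_\kk)$ are positive. So the results of Section 4 apply for every homomorphism $R\to\kk=\overline{\mathbb{F}}_p$.

Let $d$ be the dimension of the generic fiber of $\Sigma\to T^*Y$. By Proposition \ref{support}(4) this fiber is geometrically connected, and the general $W_\eta$ has dimension $d$.

Suppose first that $d=0$. Let $\Gamma\subset X\times Y$ be the closure of the image of this generic fiber. By Propositions \ref{support}(3) and \ref{birational}, there is an isomorphism $\varphi:Y_\kk\to X_\kk$ with $\overline W_\eta=\{\varphi(\pr(\eta))\}$ for general $\eta$. By Proposition \ref{support}(4), $\Gamma_\kk$ is the graph of $\varphi$. So both projections of $\Gamma_R$ are isomorphisms over a point of $\spec R$. This is an open condition on $\spec R$, hence $X\cong\Gamma\cong Y$.

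Now let $d>0$. Choose a normal projective birational model $H$ of $T^*Y$ over which the closure $U\subset X\times H$ of the generic fiber of $\Sigma$ is flat. The fibers of $U\to H$ are connected of dimension $d$, and they cover $X$ by Lemma \ref{dominant}. Theorem \ref{quotient} gives a proper morphism $g:X^\circ\to S^\circ$ with connected fibers of dimension $e\geq d$. Shrinking $S^\circ$, we may assume that $g$ is smooth. Let $Z$ be the closure of $X^\circ\times_{S^\circ}X^\circ$ in $X\times X$. It is irreducible and contains the diagonal. If $Q\subset X\times X$ is the image of $U\times_HU$, then $Z$ lies in the $m$-fold composition of the relation $Q$ for some $m$.

Let $Z^+$ and $X^+$ be given by Proposition \ref{relation}. By part (3) of that proposition and Proposition \ref{support}(4), the general fiber of $U_\kk\times_{H_\kk}U_\kk\to H_\kk$ maps into $Z^+$. By flatness, $Q_\kk\subset Z^+$. Proposition \ref{relation}(2) then shows that $Z_\kk\cap(X^+\times X_\kk)\subset Z^+$. Since $Z_\kk$ is irreducible and contains the diagonal, $Z_\kk\subset Z^+$. Hence $T_{X_\kk}$ is numerically flat along every fiber of $Z_\kk$.

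Finally, let $x\in X(\C)$ and let $f$ be a map from a smooth projective curve to $Z_x$. Spread $x$ and $f$ out over a finitely generated extension of $R$, and specialize to a closed point. By the previous paragraph, the reduction of $f^*T_X$ is semistable of degree $0$. Semistability is an open condition, so $f^*T_X$ is semistable of degree $0$ as well. Thus $T_X$ is numerically flat along every $Z_x$, and Proposition \ref{foliation} completes the proof.
\end{proof}

\begin{concludingremark}
Theorem \ref{reconstruction} does not list all varieties $Y$ with $D^b(\D_Y)\cong D^b(\D_X)$ when $X$ is foliated. In the examples of Section 2, the two varieties always have a common finite \'etale cover. We do not know whether this holds whenever $X$ is not uniruled. We also do not know whether Theorem \ref{reconstruction} extends to all non-uniruled varieties. The main obstacle is Lemma \ref{dominant}, where a holomorphic form of top degree is what forces the general fibers of $\Sigma$ to sweep out $X$.
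\end{concludingremark}

\end{document}
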